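\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}^1}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Divergence-free measures on topological surfaces]{Divergence-free measures on topological surfaces and inverse magnetization problems}
\author{Claude}
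\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Divergence-free measures in the plane are known to be superpositions, without cancellation, of rectifiable Jordan curves. We show that this is a topological property of the support. It holds for every divergence-free measure in $\R^n$ whose support is homeomorphic to a subset of the sphere, the projective plane or the Klein bottle, with no regularity assumption on the homeomorphism. For any other closed surface $M$, it suffices to add at most $\lfloor b_1(M)/2\rfloor$ of Smirnov's elementary solenoids to the Jordan curves, where $b_1$ is the first Betti number. This number is optimal for every $M$. The proof extends Katok's bound on the number of ergodic measures to Borel flows that need not depend continuously on the initial point, on surfaces that need not be orientable. As an application we characterize, on rough curved plates, the sets on which all magnetizations are recovered by minimizing the total variation.
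\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the decomposition of finite divergence-free vector measures, or \emph{solenoids}, into closed curves. Baratchart, Villalobos Guill\'en and Hardin \cite[Theorem~4.5, Proposition~4.6]{BVH}, and independently Bonicatto and Gusev \cite{BG}, proved that a solenoid in $\R^2$ is an integral of rectifiable Jordan curves in which no mass cancels. The introduction of \cite{BVH} asks for an extension to more general surfaces in $\R^3$.

Our main result, Theorem~\ref{main}, treats topological surfaces of any genus, in any codimension. For a closed surface $M$, put
\[
\kappa(M):=\left\lfloor \frac{b_1(M)}{2}\right\rfloor=
\begin{cases}
g&\text{if $M$ is orientable of genus $g$,}\\
\lfloor (p-1)/2\rfloor&\text{if $M$ is a sphere with $p\ge1$ cross-caps.}
\end{cases}
\]
We prove that \emph{a solenoid in $\R^n$ whose support is homeomorphic to a subset of $M$ is the sum, without cancellation, of an integral of rectifiable Jordan curves and of multiples of at most $\kappa(M)$ elementary solenoids}. The bound is attained for every $M$ (Example~\ref{sharp}). Thus Jordan curves always suffice on the sphere, the projective plane and the Klein bottle, and on no other closed surface.

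The support may be unbounded, may have no tangent planes, and may have Hausdorff dimension larger than $2$. For instance, the decomposition into Jordan curves holds on the graph of any continuous function of two variables, and on any wild sphere or M\"obius band in $\R^3$.

Solenoids are the magnetizations of a thin plate that produce no field, so the theorem has consequences for the inverse magnetization problem. The sufficient condition for minimality of the total variation found in \cite[Theorem~5.3]{BVH} for flat plates extends to rough curved ones, in the form of an equivalence (Theorem~\ref{minimal}). Also, if a thin plate embeds in $M$ and contains no rectifiable Jordan curve, then the field determines a magnetization up to at most $\kappa(M)$ real parameters (Theorem~\ref{tree}).

\subsection{Background and Overview of Results}

Smirnov \cite{Smi} decomposed every solenoid in $\R^n$ into \emph{elementary solenoids}, which are averages along curves of infinite length. The irrational winding of a torus shows that closed curves are not enough when $n\ge3$. Smirnov's theory was carried over to metric spaces by Paolini and Stepanov \cite{PS1,PS2}, and to locally normal currents by Ambrosio, Renzi and Vitillaro \cite{ARV}. It was recently refined in \cite{BHV} to prove uniqueness for regularized inverse problems on slender sets. These results do not produce closed curves. Closed curves do suffice for cycles with integer multiplicity \cite{Fed,BDP}, and they suffice to approximate a solenoid in the strict topology \cite{GHS}. The closest exact results for general solenoids that we know of are the planar theorems of \cite{BVH,BG}.

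Following a suggestion in \cite{Smi}, the planar proofs write the solenoid as a rotated gradient, apply the co-area formula, and use the structure of sets of finite perimeter from \cite{ACMM}. These tools are not available on a topological surface. Nor can one transport the problem to the plane, because a homeomorphism does not act on vector measures and may destroy the rectifiability of curves. We therefore argue differently, in three steps.
\begin{itemize}
\item[(a)] We subtract Jordan curves from the solenoid for as long as this is possible. A recurrence argument, valid in $\R^n$, shows that two typical trajectories of the remainder never meet (Section~\ref{sec2}).
\item[(b)] We prove that a Borel flow with injective Lipschitz orbits in a locally compact subset of $M$ has at most $\kappa(M)$ ergodic measures (Section~\ref{sec3}).
\item[(c)] We use Moore's triod theorem to show that, on a surface, the trajectories in (a) are the orbits of such a flow (Section~\ref{sec4}).
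\end{itemize}
Section~\ref{sec5} contains the applications, and Appendix~\ref{app} proves the form of Smirnov's theorem that we need.

Step (b) has classical models. Katok \cite{Kat} bounded by $g$ the number of nontrivial ergodic measures for flows with saddle singularities on an orientable surface. For continuous flows, Markley proved the Poincar\'e--Bendixson theorem on the Klein bottle \cite{Mar1} and bounded by $\lfloor(p-1)/2\rfloor$ the number of nontrivial recurrent orbit closures on a non-orientable surface \cite{Mar2}. We borrow from \cite{Kat} the idea of computing a flux by closing up an orbit, and from Schwartzman \cite{Sch} the idea of asymptotic homology classes. The additional difficulty here is that there are no flow boxes or transversals: orbits may be arbitrarily close and run in opposite directions. The triod theorem \cite{Moo} was used for a related purpose, the study of level sets of Lipschitz maps, by Alberti, Bianchini and Crippa \cite{ABC}.

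The planar theorem of \cite{BVH} also arranges the curves as boundaries of nested sets of finite perimeter. We do not extend that feature. It fails already on a smooth Klein bottle, where a Jordan curve need not bound.

\subsection{Notation}

All measures are finite Borel measures, except for Lebesgue measure and the one-dimensional Hausdorff measure $\HH$. For an $\R^n$-valued measure $\bnu$ on $\R^n$, we write $|\bnu|$ for its variation and $\|\bnu\|_{TV}=|\bnu|(\R^n)$. We fix a Borel unit vector field $\bu_\bnu$, defined everywhere, with $\bnu=\bu_\bnu|\bnu|$. Restriction of measures is denoted by $\res$, and push-forward under $f$ by $f_\#$.

A \emph{closed surface} is a compact connected $2$-manifold $M$ without boundary, and $b_1=b_1(M)=\dim H_1(M;\R)$. A set \emph{embeds} in $M$ if it is homeomorphic to a subset of $M$. A continuous map $F:M\to\R/\Z$ defines an integral class $[F]\in H^1(M;\R)$, whose value $\langle F,c\rangle$ on a closed curve $c$ is the degree of $F\circ c$. We use the Schoenflies theorem and the tameness of Jordan curves in surfaces, see \cite{Eps}. In particular, a Jordan curve $c$ that preserves orientation is \emph{two-sided}, that is, it has a neighborhood homeomorphic to $c\times[-1,1]$ in which $c$ is $c\times\{0\}$.

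We need two facts about a Borel subset $E$ of a Polish space \cite[Theorems~15.1 and~18.1]{Kec}. First, an injective Borel map from $E$ to a Polish space has Borel image and Borel inverse (Lusin--Souslin). Second, if $E$ lies in a product, then its projection to the first factor is universally measurable and $E$ admits a universally measurable section over this projection (Jankov--von Neumann).

\section{Divergence-free measures on $\R^n$ and their trajectories}\label{sec2}

\subsection{Curves as measures}

A Lipschitz curve $\gamma:[a,b]\to\R^n$ defines a vector measure by
\[
\langle\bR_\gamma,\bg\rangle=\int_a^b\bg(\gamma(t))\cdot\gamma'(t)\,dt .
\]
Let $\Omega$ be the Polish space of $1$-Lipschitz maps $\R\to\R^n$, called \emph{paths}, with the topology of locally uniform convergence. A path $\gamma$ \emph{generates} the measure $\bT$ if $\bR_{\gamma|[-s,s]}/(2s)\to\bT$ weak-$*$ as $s\to\infty$. If moreover $\|\bT\|_{TV}=1$ and $\gamma(\R)\subset\supp\bT$, then $\bT$ is an \emph{elementary solenoid}. Its support is then the closure of $\gamma(\R)$, hence is connected.

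A \emph{loop} is a unit speed path $\gamma$ that has a period $\ell(\gamma)>0$ and is injective on $[0,\ell(\gamma))$. Its image $\Gamma$ is a rectifiable Jordan curve, and it generates the elementary solenoid
\[
\bT_\gamma=\frac{\bR_{\gamma|[0,\ell(\gamma)]}}{\ell(\gamma)},\qquad |\bT_\gamma|=\frac{\HH\res\Gamma}{\HH(\Gamma)}.
\]
The pairs $(\gamma,\ell(\gamma))$ form a Borel subset of $\Omega\times(0,\infty)$. So the set $\JJ$ of loops is Borel, and $\ell$ is a Borel function on it.

Put $(\theta_s\gamma)(t)=\gamma(s+t)$ and $e(\gamma)=\gamma(0)$. A subset of $\Omega$, or a positive measure on $\Omega$, is \emph{invariant} if every $\theta_s$ preserves it. Given a Borel unit vector field $\bu$, let $\Omega_\bu$ be the invariant Borel set of paths with $\gamma'=\bu(\gamma)$ a.e., and let $\JJ_\bu=\JJ\cap\Omega_\bu$. The next lemma is essentially due to Smirnov \cite{Smi}; see also \cite[Proposition~4.2]{PS2}. It is proved in Appendix~\ref{app}.

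\begin{lemma}\label{smirnov}
If $\bnu=\bu|\bnu|$ is a solenoid, there is an invariant measure $\eta$, carried by paths of $\Omega_\bu$ with values in $\supp\bnu$, such that $e_\#\eta=|\bnu|$.
\end{lemma}

\subsection{Extraction of loops}

Fix $\bu$. For a positive measure $\rho$ on $\JJ_\bu$, put $\mu_\rho=\int|\bT_\gamma|\,d\rho(\gamma)$. Then $\mu_\rho$ and $\rho$ have the same mass, and $\bu\mu_\rho=\int\bT_\gamma\,d\rho$ is a solenoid. We call a positive measure $\mu$ on $\R^n$ \emph{loop-free} if $\mu_\rho\le\mu$ implies $\rho=0$. A measure dominated by a multiple of a loop-free measure is loop-free.

\begin{lemma}\label{exhaust}
For every positive measure $\mu$ on $\R^n$ there is a positive measure $\rho$ on $\JJ_\bu$ such that $\mu-\mu_\rho$ is nonnegative and loop-free.
\end{lemma}

\begin{proof}
Choose $\rho_1,\rho_2,\dots$ inductively so that $\mu_{\rho_j}\le\mu-\sum_{i<j}\mu_{\rho_i}$ and the mass of $\rho_j$ is at least half the supremum allowed by this constraint. The masses are summable, and $\rho=\sum_j\rho_j$ satisfies $\mu_\rho\le\mu$. If $\mu_{\rho'}\le\mu-\mu_\rho$, then $\rho'$ was a competitor at every step. Its mass is at most twice that of each $\rho_j$, so it is zero.
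\end{proof}

\begin{lemma}\label{closed}
Let $L>0$ and let $c:[0,L]\to\R^n$ be a closed Lipschitz curve with $c'=\bu(c)$ a.e. Then the image of $c$ contains the image of a member of $\JJ_\bu$.
\end{lemma}

\begin{proof}
We have $\bR_c=\bu\,c_\#(dt)$, so $\bR_c$ is an integral $1$-cycle of mass $L$. By \cite[4.2.25]{Fed}, such a cycle is a finite or countable sum $\sum_j\bR_{c_j}$, where the $c_j$ are simple closed unit speed curves whose lengths add up to $L$. Equality of the masses gives $\sum_j|\bR_{c_j}|=|\bR_c|$, so each $c_j$ lies in the image of $c$. Integrating $\bu$ gives $\sum_j\int\bu(c_j)\cdot c_j'\,dt=L$, so $c_j'=\bu(c_j)$ a.e.
\end{proof}

\begin{prop}\label{disjoint}
Let $\eta$ be an invariant measure on $\Omega_\bu$ such that $\mu=e_\#\eta$ is loop-free. Then $\eta$-a.e.\ path is injective, and $\eta\otimes\eta$-a.e.\ pair of paths has disjoint images.
\end{prop}

\begin{proof}
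Fix $T>0$. The triples $(\alpha,\beta,\gamma)\in\Omega_\bu\times\Omega_\bu\times\JJ_\bu$ with $\gamma(\R)\subset\alpha([-T,T])\cup\beta([-T,T])$ form a Borel set. Let $E$ be its projection to the first two factors, and let $(\alpha,\beta)\mapsto\gamma_{\alpha\beta}$ be a universally measurable section over $E$. Note that $0<\ell(\gamma_{\alpha\beta})\le4T$. Let $\rho$ be the image under this section of the measure $\ell(\gamma_{\alpha\beta})\,(\eta\otimes\eta)\res E$. For every Borel set $B\subset\R^n$,
\begin{align*}
\mu_\rho(B)&=\int_E\HH(\gamma_{\alpha\beta}(\R)\cap B)\,d\eta(\alpha)\,d\eta(\beta)\\
&\le\iint\int_{-T}^T\big(\chi_B(\alpha(t))+\chi_B(\beta(t))\big)\,dt\,d\eta(\alpha)\,d\eta(\beta)=4T\eta(\Omega)\,\mu(B).
\end{align*}
Hence $\rho=0$ and $E$ is null. As $T$ was arbitrary, Lemma~\ref{closed} shows that for a.e.\ pair $(\alpha,\beta)$ no closed curve of positive length can be formed by following pieces of $\alpha$ and $\beta$ in the forward direction. In particular a.e.\ path is injective.

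Now consider the closed set
\begin{equation}\label{H}
H=\{(\alpha,\beta):\ \alpha([0,1])\cap\beta([0,1])\ne\emptyset\}.
\end{equation}
The map $\theta_2\times\theta_{-2}$ preserves $\eta\otimes\eta$, so a.e.\ pair in $H$ returns to $H$ under one of its positive iterates. For such a pair there are times $s<s'$ and $t'<t$ with $\alpha(s)=\beta(t)$ and $\alpha(s')=\beta(t')$. Then $\alpha|[s,s']$ followed by $\beta|[t',t]$ is a closed curve of the kind just excluded. Thus $H$ is null. So are its images under $\theta_i\times\theta_j$ for $i,j\in\Z$, and these cover all pairs whose images meet.
\end{proof}

\section{Invariant measures of Borel flows on surfaces}\label{sec3}

Throughout this section $M$ is a closed surface, $X\subset M$ is locally compact, and $d$ is any metric on $X$ inducing its topology. We are given a Borel set $W\subset X$ and a Borel map $(t,z)\mapsto\varphi_tz$ from $\R\times W$ to $W$ with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\varphi_t$. We assume that
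\begin{equation}\label{flow}
\text{for each $z\in W$, the map $t\mapsto\varphi_tz$ is injective and $1$-Lipschitz for $d$.}
\end{equation}
No continuity in $z$ is assumed. Our goal is Theorem~\ref{katok}, which bounds the number of ergodic measures.

Fix a positive $\varphi$-invariant measure $\mu$ on $W$, and a partition of $W$ into invariant Borel sets $W_1,\dots,W_k$ of positive measure. Every orbit is $\mu$-null, since it is a disjoint union of infinitely many arcs of equal measure. We freely discard invariant null sets. This causes no measurability problem: an invariant subset of a Borel null set $N$ lies in the invariant Borel null set of points whose orbit spends a set of times of positive measure in $N$.

\subsection{Crossings}

A \emph{box} is a set $Q\subset M$ that equals $[0,1]^2$ in some chart $(x,y)$ and for which $Q\cap X$ is compact. A \emph{crossing} of $Q$ is a compact arc of an orbit with one endpoint on the left side $\{x=0\}$ of $Q$, one on the right side $\{x=1\}$, and all its other points in $(0,1)^2$. Its \emph{foot} is its endpoint on the left side. It is \emph{positive} if the flow runs along it from left to right, and \emph{negative} otherwise.

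\begin{lemma}\label{boxes}
After discarding an invariant null set, one can find pairwise disjoint boxes $Q_1,\dots,Q_k$ such that, for each $i$, distinct crossings of $Q_i$ are disjoint, and the points of $W_i$ whose orbit contains a positive crossing of $Q_i$ form a set of positive measure.
\end{lemma}

\begin{proof}
Since $\mu$ has no atoms, we can pick distinct points $p_i\in X$ in the supports of the measures $\mu\res W_i$. Since $X$ is locally closed, they have disjoint chart neighborhoods $U_i\cong\R^2$ with $X\cap U_i$ closed in $U_i$.

For each $i$ and rationals $s<t$, consider the maximum and the minimum of each coordinate on $\varphi_{[s,t]}z$, as functions of those $z$ for which this arc lies in $U_i$. These countably many Borel functions take only countably many values with positive measure. Let $V\subset\R$ be a countable dense set avoiding those values. After discarding an invariant null set, no coordinate has a strict local extremum with value in $V$ along any orbit.

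On a short orbit arc through a point of $W_i\cap U_i$, one of the coordinates is not constant. So the arc crosses, horizontally or vertically, a rectangle with corners in $V^2$. By countability, one such rectangle is crossed in one fixed direction by the orbits of a subset of $W_i$ of positive measure. An affine change of coordinates turns it into a box $Q_i$ for which this direction is positive. Two distinct crossings of $Q_i$ could only meet at a common endpoint. That would be a strict local extremum of the kind we have excluded.
\end{proof}

Let $L_i$ be the left side of $Q_i$, and let $\Sigma\subset\bigcup_iL_i$ be the Borel set of feet of crossings. Each $z\in\Sigma$ is the foot of exactly one crossing, whose sign we denote by $\sgn z$. The two sides of $Q_i$ meet $X$ in disjoint compact sets. By \eqref{flow}, the duration of a crossing is therefore bounded below, so the number of visits of an orbit to $\Sigma$ in unit time is bounded. Define a finite measure carried by $\Sigma$ by
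\[
m(E)=\int_W\#\{t\in[0,1):\ \varphi_tz\in E\cap\Sigma\}\,d\mu(z).
\]
This is the usual measure induced on a cross-section \cite{AK}. For every Borel set $E\subset\Sigma$, the first return map of the flow to $E$ is defined $m$-a.e.\ on $E$ and preserves $m\res E$. Clearly $m$ vanishes on invariant $\mu$-null sets, so it vanishes on each orbit and has no atoms. By Lemma~\ref{boxes}, the sets
\[
G_i=\{z\in\Sigma\cap L_i\cap W_i:\ \sgn z=1\}
\]
satisfy $m(G_i)>0$.

For a segment $J\subset L_i$, let $N_J(z,T)$ be the sum of $\sgn\varphi_tz$ over the times $t\in[0,T)$ with $\varphi_tz\in J\cap\Sigma$. By invariance of $\mu$,
\begin{equation}\label{mean}
\int_{W_j}N_J(z,T)\,d\mu(z)=T\int_{J\cap W_j}\sgn\,dm,\qquad T=1,2,\dots
\end{equation}

\subsection{Closing up an orbit}

Let $Q$ be one of the boxes. A \emph{return arc} for $Q$ is a compact orbit arc $A$ that begins with a positive crossing $a$ of $Q$ and ends with another positive crossing $b$ of $Q$. The \emph{feet} of $A$ are those of $a$ and $b$, and $J(A)$ is the segment of the left side between them. We let $D(A)\subset Q$ be the open Jordan domain bounded by $a$, $b$, $J(A)$ and a segment $J'(A)$ of the right side. Finally, $\widehat A$ is the closed curve that follows the flow from the first foot to the second and comes back along $J(A)$.

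The curve $\widehat A$ may have infinitely many double points, because $A$ may enter $D(A)$ without crossing it. The next lemma removes them.

\begin{lemma}\label{bridge}
Let $A$ be a return arc for $Q$. Let $B\supset A$ be a finite union of disjoint compact orbit arcs, and assume that no crossing contained in $B$ has its foot in the interior of $J(A)$. Then there is an arc $\sigma$ from an interior point of $a$ to an interior point of $b$ whose other points lie in $D(A)\setminus B$. Together with the subarc of $A$ between its endpoints, $\sigma$ forms a Jordan curve $c$ freely homotopic to $\widehat A$.
\end{lemma}

\begin{proof}
Write $D,J,J'$ for $D(A),J(A),J'(A)$. The components of $B\cap D$ are subarcs of $B$. Only finitely many of them have diameter larger than a given positive number, and all but finitely many have both ends on $\partial D$. An end on $\partial D$ lies on $J\cup J'$, because the interiors of the arcs $a$ and $b$ are relatively open in $B$. No component has an end on $J$ and another on $J'$, since its closure would be a crossing with foot interior to $J$.

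Let $K'$ be the union of $J'$ and the components with an end on $J'$. Let $K$ be the union of $J$ and the other components. By the above, $K$ and $K'$ are disjoint compact sets. Identify $\overline D$ with a square with sides $J,a,J',b$, and take a smooth function on it that equals $0$ near $K$ and $1$ near $K'$. A generic level set, at a level in $(0,1)$, is a compact $1$-manifold that avoids $K\cup K'$ and meets $\partial D$ exactly at its endpoints. An odd number of these lie on $a$, so one component $\sigma$ joins $a$ to $b$. The last assertion holds because $\sigma$ meets $A$ only at its endpoints and $Q$ is simply connected.
\end{proof}

For a map $F$ to $\R/\Z$ that is continuous along the orbit of $z$, let $\Delta_TF(z)$ be the increment over $[0,T]$ of a continuous real lift of $t\mapsto F(\varphi_tz)$.

\begin{lemma}\label{flux}
Suppose that the curve $c$ in Lemma~\ref{bridge} is two-sided, and let $U$ be a neighborhood of $c$. There are continuous maps $F:M\to\R/\Z$ and $\psi:M\setminus A\to\R$ such that $F$ is constant on $c$, $F=0$ outside $U$, and
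\begin{equation}\label{fluxeq}
\big|\Delta_TF(z)+\psi(\varphi_Tz)-\psi(z)-N_{J(A)}(z,T)\big|\le4
\end{equation}
for all $T>0$ and all $z$ whose orbit misses $A$.
\end{lemma}

\begin{proof}
Define $f:M\setminus A\to\R/\Z$ by $f=x\bmod1$ in $D$ and $f=0$ elsewhere. It is continuous, since $x\in\{0,1\}$ on $\partial D\setminus A$. Consider an orbit that misses $A$. Along it, a lift of $f$ passes from one integer to the next exactly when the orbit traverses $D$ between $J$ and $J'$, that is, along the crossings with foot in $J$. The lift then changes by the sign of the crossing. Each end of $[0,T]$ causes an error of at most $2$, so
\[
|\Delta_Tf(z)-N_J(z,T)|\le4 .
\]
It remains to write $f=F+\psi\bmod1$.

The arc $\sigma$ divides $D$ into a domain $D^-$ adjacent to $J$ and a domain $D^+$ adjacent to $J'$. On $M\setminus(A\cup\sigma)$, the map $f$ has the continuous real lift $\tilde f$ equal to $x$ in $D^-$, to $x-1$ in $D^+$, and to $0$ elsewhere.

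Choose a collar $c\times[-1,1]\subset U$, with transverse coordinate $v$. Near an interior point of $\sigma$, the curve $c$ coincides with $\sigma$, and the two halves of the collar lie one in $D^-$ and one in $D^+$. As the interior of $\sigma$ is connected, we may assume that $v>0$ corresponds to $D^+$ all along it. On $M\setminus c$, put $g=(v-v/|v|)/2$ in the collar and $g=0$ outside. Then $g\bmod 1$ extends to a continuous map $F$ on $M$, equal to $1/2$ on $c$. At interior points of $\sigma$, the function $\tilde f-g$ has the limit $x-1/2$ from both sides. It therefore extends to the required function $\psi$ on $M\setminus A$.
\end{proof}

\subsection{The number of ergodic measures}

We now close up one orbit in each $W_i$, in such a way that the resulting Jordan curves are disjoint and two-sided.

\begin{prop}\label{curves}
Let $E_i\subset G_i$ be Borel sets with $m(E_i)>0$, for $1\le i\le k$. There are return arcs $A_i$ for $Q_i$ with both feet in $E_i$, and continuous maps $F_i:M\to\R/\Z$ and $\psi_i:M\setminus A_i\to\R$ satisfying \eqref{fluxeq} for $A_i$, such that:
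\begin{enumerate}
\item[(i)] $\langle F_i,\widehat A_j\rangle=0$ for all $i,j$;
\item[(ii)] the matrix $\Phi_{ij}=\int_{J(A_i)\cap W_j}\sgn\,dm$ is invertible;
\item[(iii)] the classes $[F_1],\dots,[F_k]$ are linearly independent in $H^1(M;\R)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: density points.} The distribution function of $m\res L_i$ maps this measure to Lebesgue measure on an interval. It is injective outside the countably many closed segments on which it is constant, and these are $m$-null. So Lebesgue's density theorem gives the following, for any Borel set $E\subset L_i$ and $m$-a.e.\ $z\in E$: every nondegenerate segment $J\subset L_i$ with endpoint $z$ has $m(J)>0$, and $m(J\cap E)/m(J)\to1$ as $m(J)\to0$.

Passing to subsets of the $E_i$ of positive measure, we may thus assume that, for some $w_0>0$,
\begin{equation}\label{dominant}
m(J\cap G_i)>m(J\setminus G_i)
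\end{equation}
whenever $J\subset L_i$ is a nondegenerate segment with an endpoint in $E_i$ and $m(J)\le w_0$. Put $r=2b_1+3$. Using a density point of each $E_i$, choose $w\in(0,w_0]$ and segments $I_i\subset L_i$ with
\[
m(I_i)=w,\qquad m(I_i\setminus E_i)<\frac{w}{k(r+1)}\qquad(1\le i\le k).
\]

\emph{Step 2: orbits that return to one segment only.} Let $P$ be the first return map to $I=\Sigma\cap\bigcup_jI_j$. As $P$ preserves $m\res I$, the points $z\in I$ such that $P^qz\notin\bigcup_jE_j$ for some $0\le q\le r$ form a set of measure less than $w$. Hence, for each $i$, there is $z_0\in I_i\cap\Sigma$ such that the points $z_q=P^qz_0$, $0\le q\le r$, all lie in $\bigcup_jE_j$. Then $z_0\in E_i$. Since $W_i$ is invariant, all the $z_q$ lie in $E_i\cap I_i$. They are distinct by \eqref{flow}.

For $q<q'$, let $A_{q,q'}$ be the return arc with feet $z_q$ and $z_{q'}$, and put $B_i=A_{0,r}$. The arcs $B_i\subset W_i$ are pairwise disjoint. Among the crossings contained in $B_i$, those with foot in $\bigcup_jI_j$ are exactly the ones with feet $z_0,\dots,z_r$.

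\emph{Step 3: two-sidedness.} Fix $i$. Call $A_{q,q'}$ \emph{clean} if no $z_l$ with $q<l<q'$ lies between $z_q$ and $z_{q'}$ on $L_i$. We claim that $\widehat A_{q,q'}$ preserves orientation for some clean arc.

Suppose not. The arcs $A_{q,q+1}$ are clean, so each $\widehat A_{q,q+1}$ reverses orientation. The curve $\widehat A_{q,q+2}$ is homologous to $\widehat A_{q,q+1}+\widehat A_{q+1,q+2}$, so it preserves orientation, and $A_{q,q+2}$ is not clean. Thus $z_{q+1}$ always lies between $z_q$ and $z_{q+2}$, which means that $z_0,\dots,z_r$ is monotone on $L_i$.

We can then apply Lemma~\ref{bridge}, with $B=B_i$, to each of $A_{0,1},A_{2,3},\dots,A_{r-1,r}$. These arcs are disjoint, so are their domains $D(A_{q,q+1})$, and the interiors of the arcs $\sigma$ avoid $B_i$. We obtain $b_1+2$ pairwise disjoint one-sided Jordan curves. Their intersection matrix mod $2$ is the identity, so they are independent in $H_1(M;\Z/2)$. This space has dimension at most $b_1+1$, and the claim follows.

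\emph{Step 4: proof of} (i) \emph{and} (ii). Let $A_i\subset B_i$ be an arc given by the claim. By Step 2, Lemma~\ref{bridge} applies to it with $B=A_i\cup\bigcup_{j\ne i}B_j$. It gives a two-sided Jordan curve $c_i\subset A_i\cup\sigma_i$, homotopic to $\widehat A_i$, where $\sigma_i\subset Q_i$ avoids $B_j$ for $j\ne i$. The curves $c_i$ are therefore pairwise disjoint. Apply Lemma~\ref{flux} with a neighborhood of $c_i$ that misses the other curves. Then $F_i$ is constant on every $c_j$, which proves (i).

Write $J_i=J(A_i)\subset I_i$. By \eqref{dominant},
\[
\Phi_{ii}-\sum_{j\ne i}|\Phi_{ij}|\ge m(J_i\cap G_i)-m(J_i\setminus G_i)>0 .
\]
So $\Phi$ is strictly diagonally dominant, which proves (ii).

\emph{Step 5: proof of} (iii). The classes $[F_i]$ are integral, so it is enough to consider a relation $\sum_in_i[F_i]=0$ with integer coefficients. Then $\sum_in_iF_i$ lifts to a continuous real function on $M$, and $\sum_in_i\Delta_TF_i$ is bounded independently of $T$. The functions $\psi_i$ are defined $\mu$-a.e., and $(\psi_i\circ\varphi_T-\psi_i)/T\to0$ in $\mu$-measure because $\varphi_T$ preserves $\mu$. By \eqref{fluxeq}, $\sum_in_iN_{J_i}(\cdot,T)/T\to0$ in measure. These functions are uniformly bounded for $T\ge1$. Integrating over $W_j$ and using \eqref{mean}, we get $\sum_in_i\Phi_{ij}=0$ for all $j$. By (ii), all $n_i$ vanish.
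\end{proof}

\begin{theorem}\label{katok}
Under assumption \eqref{flow}, the flow $\varphi$ has at most $\kappa(M)$ ergodic invariant probability measures, and every finite positive invariant measure is a linear combination of them with nonnegative coefficients.
\end{theorem}

\begin{proof}
Let $\mu\ne0$ be invariant. By Proposition~\ref{curves}(iii), a partition $W_1,\dots,W_k$ as above has $k\le b_1$. Choose one with $k$ maximal, so that each $\mu\res W_j$ is ergodic. It suffices to prove that $2k\le b_1$. Indeed, distinct ergodic probability measures are carried by disjoint invariant sets, so the count follows by taking for $\mu$ a finite sum of them.

Apply Proposition~\ref{curves} with $E_i=G_i$ to get $A_i$, $F_i$, $\psi_i$ and $\Phi$. The matrix $\Psi_{ij}=\Phi_{ij}/\mu(W_j)$ is invertible. Fix $\varepsilon>0$ so small that every matrix whose entries are within $2\varepsilon$ of those of $\Psi$ is invertible.

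By Birkhoff's theorem for $\varphi_1$, the quotient $N_{J(A_i)}(z,T)/T$ converges $\mu$-a.e.\ as $T\to\infty$. The limit is invariant under the whole flow, so by \eqref{mean} it equals $\Psi_{ij}$ a.e.\ on $W_j$. The exceptional set is invariant, hence $m$-null. By Egorov's theorem, there are sets $E_j\subset G_j$ of positive $m$-measure, disjoint from the orbits of the $A_i$, and constants $C,T_0$ such that
\[
|\psi_i(z)|\le C,\qquad \big|N_{J(A_i)}(z,T)/T-\Psi_{ij}\big|\le\varepsilon\qquad(z\in E_j,\ T\ge T_0,\ 1\le i\le k).
\]
Increase $C$ so that it bounds the oscillation of a lift of each $F_i$ on each $L_j$, and then increase $T_0$ so that $3C+4\le\varepsilon T_0$.

We may also assume that no orbit returns to $E_j$ in time less than $T_0$. Indeed, for $z\in E_j$, the finitely many points $\varphi_tz\in\Sigma$ with $0<t\le T_0$ are different from $z$. For some $\delta>0$, they are at distance more than $\delta$ from $z$ for all $z$ in a subset of positive measure. We replace $E_j$ by a part of this subset that has positive measure and diameter less than $\delta$.

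Apply Proposition~\ref{curves} again, with these sets $E_j$, to get arcs $A_j^*$ and maps $F_j^*$. The feet of $A_j^*$ are points $z_j$ and $\varphi_{T_j}z_j$ of $E_j$, so $T_j\ge T_0$. The number $\langle F_i,\widehat{A_j^*}\rangle$ differs from $\Delta_{T_j}F_i(z_j)$ by at most $C$. Hence \eqref{fluxeq} gives
\[
\left|\frac{\langle F_i,\widehat{A_j^*}\rangle}{T_j}-\Psi_{ij}\right|\le\varepsilon+\frac{3C+4}{T_j}\le2\varepsilon .
\]
By the choice of $\varepsilon$, the curves $\widehat{A_j^*}$ span a $k$-dimensional subspace of $H_1(M;\R)$. By (i) and (iii), its annihilator contains the $k$ independent classes $[F_j^*]$. Therefore $k\le b_1-k$.
\end{proof}

\section{Loop decomposition of divergence-free measures on surfaces}\label{sec4}

Proposition~\ref{disjoint} only says that almost every pair of trajectories is disjoint. To obtain a flow, we must exclude branching for all pairs in a set of full measure. A \emph{triod} is a union of three arcs that share an endpoint and are otherwise disjoint. Moore \cite{Moo} proved that every family of pairwise disjoint triods in the plane is countable. The same holds in a closed surface, since each triod contains a smaller one lying in a chart of a fixed finite atlas.

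\begin{lemma}\label{triod}
Let $S\subset\R^n$ be closed and embed in a closed surface. Let $\eta$ be an invariant measure carried by injective unit speed paths with values in $S$, such that $\eta\otimes\eta$-a.e.\ pair has disjoint images. Then there is an invariant Borel set $\Lambda$ of such paths, of full measure, with the following property: if $\alpha,\beta\in\Lambda$ and $\alpha(0)=\beta(0)$, then either $\beta=\alpha$, or $\beta(t)=\alpha(-t)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ consist of the injective unit speed paths in $S$ whose image is missed by $\eta$-a.e.\ path. By Fubini's theorem, this invariant set is Borel and has full measure. Among the triods contained in the union of the images of two paths of $\Lambda_0$, choose a maximal pairwise disjoint family. It is countable, so it is covered by countably many paths of $\Lambda_0$. Let $\Lambda$ consist of the paths of $\Lambda_0$ that miss all of these. It is invariant, Borel and of full measure. By maximality, the union of the images of two paths of $\Lambda$ contains no triod.

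Let $\alpha,\beta\in\Lambda$ with $\alpha(0)=\beta(0)$. Fix $T>0$, put $A=\alpha([-T,T])$, and let $t_1$ be the largest $t\in[0,T]$ with $\beta([0,t])\subset A$. On $[0,t_1]$, the map $(\alpha|[-T,T])^{-1}\circ\beta$ is continuous and injective and preserves arclength, so it is $\pm\mathrm{id}$.

Suppose that $t_1<T$. Then $\beta(t_1)$ is not an endpoint of $A$. So there is $t_2>t_1$ such that $\beta(t_2)\notin A$ and $\beta([t_1,t_2])$ avoids the endpoints of $A$. If $t_0$ is the last time in $[t_1,t_2]$ at which $\beta$ is in $A$, then $A\cup\beta([t_0,t_2])$ is a triod, a contradiction. Hence $t_1=T$. The same argument applies to negative times, and the injectivity of $\beta$ forces the same sign on both sides. As $T$ was arbitrary, the lemma follows.
\end{proof}

Suppose that the second alternative in Lemma~\ref{triod} never occurs, so that $e$ is injective on $\Lambda$. Then $W=e(\Lambda)$ is Borel, and
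\begin{equation}\label{defflow}
\varphi_t=e\circ\theta_t\circ(e|\Lambda)^{-1}
\end{equation}
is a Borel flow on $W$ that preserves $e_\#\eta$. If we identify $S$ with a locally compact subset $X$ of the surface and take for $d$ the Euclidean distance, this flow satisfies \eqref{flow}. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $M$ be a closed surface, and let $\bnu$ be a divergence-free $\R^n$-valued measure on $\R^n$ whose support is homeomorphic to a subset of $M$. Then there are a positive measure $\rho$ on $\JJ$, an integer $k$ with
\[
0\le k\le\kappa(M),
\]
numbers $\lambda_1,\dots,\lambda_k>0$ and elementary solenoids $\bT_1,\dots,\bT_k$ such that:
\begin{enumerate}
\item[(i)] for every Borel set $B\subset\R^n$,
\begin{equation}\label{dec}
\begin{aligned}
\bnu(B)&=\int_\JJ\bT_\gamma(B)\,d\rho(\gamma)+\sum_{i=1}^k\lambda_i\bT_i(B),\\
|\bnu|(B)&=\int_\JJ|\bT_\gamma|(B)\,d\rho(\gamma)+\sum_{i=1}^k\lambda_i|\bT_i|(B);
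\end{aligned}
\end{equation}
\item[(ii)] for $\rho$-a.e.\ $\gamma$, the rectifiable Jordan curve $\gamma(\R)$ lies in $\supp\bnu$, and its unit tangent equals $\bu_\bnu$ at $\HH$-a.e.\ point;
\item[(iii)] the $\bT_i$ are mutually singular, each is generated by an injective path, and each is an extreme point of the set of solenoids in $\R^n$ of total variation at most $1$.
\end{enumerate}
In particular, if $M$ is the sphere, the projective plane or the Klein bottle, then $\bnu=\int\bT_\gamma\,d\rho$ and $|\bnu|=\int|\bT_\gamma|\,d\rho$.
\end{theorem}

\begin{proof}
Put $\bu=\bu_\bnu$ and $S=\supp\bnu$. Lemma~\ref{exhaust} gives a measure $\rho$ on $\JJ_\bu$ such that $\mu=|\bnu|-\mu_\rho$ is nonnegative and loop-free. Since $\mu_\rho(\R^n\setminus S)=0$, we have $\gamma(\R)=\supp\bT_\gamma\subset S$ for $\rho$-a.e.\ $\gamma$. This proves (ii).

The measure $\bu\mu=\bnu-\int\bT_\gamma\,d\rho$ is a solenoid. Let $\eta$ be an invariant measure on $\Omega_\bu$ associated with it by Lemma~\ref{smirnov}. By Proposition~\ref{disjoint}, Lemma~\ref{triod} applies to $\eta$, and we may take $\Lambda\subset\Omega_\bu$. A path and its time reversal cannot both belong to $\Omega_\bu$, so $e$ is injective on $\Lambda$. Theorem~\ref{katok}, applied to the flow \eqref{defflow}, yields
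\[
\mu=\sum_{i=1}^k\lambda_i\mu_i,\qquad k\le\kappa(M),\quad\lambda_i>0,
\]
where the $\mu_i$ are distinct, hence mutually singular, ergodic probability measures. With $\bT_i=\bu\mu_i$ we obtain (i).

Let $\eta_i$ be the image of $\mu_i$ under $(e|\Lambda)^{-1}$. It is an ergodic invariant probability measure on $\Lambda$. Apply Birkhoff's theorem to $\bg\cdot\bu$, for $\bg$ in a countable dense subset of $C_0(\R^n,\R^n)$. We find that $\eta_i$-a.e.\ path $\gamma$ satisfies
\[
\frac1{2s}\int_{-s}^s\bg(\gamma(t))\cdot\gamma'(t)\,dt\longrightarrow\int\bg\cdot\bu\,d\mu_i\qquad\text{for all }\bg\in C_0(\R^n,\R^n),
\]
that is, it generates $\bT_i$. Moreover $\eta_i$-a.e.\ path lies in $\supp\mu_i$ at rational times, hence at all times. So $\bT_i$ is an elementary solenoid generated by an injective path.

Finally, let $2\bT_i=\bT'+\bT''$, where $\bT'$ and $\bT''$ are solenoids of total variation at most $1$. Integrating $\bu$ shows that $\bT'=\bu|\bT'|$ and $\bT''=\bu|\bT''|$, and that both have total variation $1$. Hence $|\bT'|\le2\mu_i$. Let $\eta'$ be associated with $\bT'$ by Lemma~\ref{smirnov}. The measure $e_\#(\eta'+\eta_i)\le3\mu_i$ is loop-free, so, as above, $e$ is injective on a Borel set of full $(\eta'+\eta_i)$-measure. Therefore $e_\#\eta'\le2e_\#\eta_i$ implies $\eta'\le2\eta_i$. By ergodicity $\eta'=\eta_i$, and so $\bT'=\bT_i$. This completes the proof of (iii).
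\end{proof}

\begin{rmk}
Suppose only that the divergence of $\bnu$ is a measure. By \cite[Proposition~3.8 and Theorem~5.1]{PS1}, $\bnu$ is the sum, without cancellation, of a solenoid and an integral of simple arcs. The solenoid is supported in $\supp\bnu$, so Theorem~\ref{main} applies to it. Hence $\bnu$ decomposes without cancellation into simple arcs, Jordan curves and at most $\kappa(M)$ elementary solenoids. This extends the decomposition into simple curves obtained for $\R^2$ in \cite{BG}.
\end{rmk}

The bound on $k$ cannot be lowered for any surface, even a smooth one. The example below is built from Denjoy's classical construction \cite{Den}.

\begin{exa}\label{sharp}
Let $h$ be an orientation preserving homeomorphism of $\R/\Z$ with no periodic point and with an invariant Cantor set $C$. Let $\tilde h:\R\to\R$ be a lift of $h$, and let $\omega$ be an $h$-invariant probability measure on $C$. In the torus $\R^2/\Z^2$, consider the segments
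\[
\gamma_x(t)=\big(t,\ (1-t)x+t\tilde h(x)\big),\qquad 0\le t\le1,\quad x\in C.
\]
Their union $K$ is homeomorphic to the mapping torus of $h|C$. It contains no Jordan curve. Indeed, such a curve would lift to a strictly monotone path in one line of the covering space $C\times\R$, and would give a periodic point of $h$. Being a proper compact subset of the torus, $K$ lies in the interior of a torus with a disc removed.

Let $M$ be any closed surface, smoothly embedded in $\R^n$. It contains $\kappa(M)$ disjoint copies of a torus with a disc removed, given by smooth embeddings $\iota_j$. Put
\[
\bnu_j=\int_C\bR_{\iota_j\circ\gamma_x}\,d\omega(x),\qquad\bnu=\sum_{j=1}^{\kappa(M)}\bnu_j .
\]
Each $\bnu_j$ is supported in $\iota_j(K)$, and is divergence-free because $h$ preserves $\omega$. It is not zero, since it takes the value $1$ on any extension to $\R^n$ of the form $(\iota_j^{-1})^*dt$. In any decomposition \eqref{dec} of $\bnu$, almost all components are supported in $\supp\bnu$. Hence $\rho=0$. Each $\bT_i$ has connected support, so it lives on a single $\iota_j(K)$. Thus $k\ge\kappa(M)$.
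\end{exa}

\section{Applications to Inverse Magnetization Problems}\label{sec5}

A \emph{magnetization} on a closed set $S\subset\R^3$ is an $\R^3$-valued measure $\bmu$ supported in $S$. Its field outside $S$ is a constant multiple of the gradient of the potential
\[
x\longmapsto\frac1{4\pi}\int\frac{x-y}{|x-y|^3}\cdot d\bmu(y),
\]
and $\bmu$ is \emph{silent} if this field vanishes on $\R^3\setminus S$. The set $S$ is \emph{slender} if it is Lebesgue null and every component of its complement has infinite volume. On a slender set, the silent magnetizations are exactly the divergence-free ones \cite[Theorem~2.2]{BVHNS}.

Following \cite{BVH}, we call $\bmu$ \emph{$TV$-minimal} on $S$ if $\|\bmu\|_{TV}\le\|\bmu+\bnu\|_{TV}$ for all silent $\bnu$, and \emph{strictly $TV$-minimal} if the inequality is strict for $\bnu\ne0$. Strict minimality is the condition under which total variation regularization recovers $\bmu$ in the zero noise limit \cite[Theorem~4.3]{BVHNS}.

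\subsection{$TV$-minimal magnetizations}

For $S$ contained in a plane, the sufficiency in the next theorem is \cite[Theorem~5.3]{BVH}. The proof combines Theorem~\ref{main} with the null space argument of compressed sensing \cite[Chapter~4]{FR}.

\begin{theorem}\label{minimal}
Let $S\subset\R^3$ be closed and slender, and assume that it embeds in the sphere, the projective plane or the Klein bottle. Let $Z\subset S$ be a Borel set. Then all magnetizations carried by $Z$ are $TV$-minimal on $S$ if and only if
\begin{equation}\label{nsp}
\HH(\Gamma\cap Z)\le\HH(\Gamma\setminus Z)
\end{equation}
for every rectifiable Jordan curve $\Gamma\subset S$. They are all strictly $TV$-minimal if and only if \eqref{nsp} is always strict.
\end{theorem}

\begin{proof}
Let $\bnu\ne0$ be silent. By Theorem~\ref{main}, $|\bnu|=\int|\bT_\gamma|\,d\rho$, where $\rho\ne0$ is carried by loops in $S$. So \eqref{nsp} gives $|\bnu|(Z)\le|\bnu|(S\setminus Z)$, strictly if \eqref{nsp} is always strict. For $\bmu$ carried by $Z$,
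\[
\|\bmu+\bnu\|_{TV}\ge\|\bmu\|_{TV}-|\bnu|(Z)+|\bnu|(S\setminus Z),
\]
which proves sufficiency in both cases.

Conversely, let $c$ be a simple parametrization of a rectifiable Jordan curve $\Gamma\subset S$. The magnetizations $\bR_c\res Z$ and $-\bR_c\res(S\setminus Z)$ differ by the nonzero silent measure $\bR_c$. Their total variations are the two sides of \eqref{nsp}, which proves necessity.
\end{proof}

Theorem~\ref{minimal} applies to the graph of any continuous function on a closed subset of $\R^2$, to any Lebesgue null proper closed subset of a topological sphere, and to any smooth compact M\"obius band.

\subsection{Sets without rectifiable Jordan curves}

A closed planar set that contains no rectifiable Jordan curve supports no nonzero silent magnetization \cite[Lemma~5.5]{BVH}. This fails on a torus, by Example~\ref{sharp}. The same example shows that the following substitute is optimal.

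\begin{theorem}\label{tree}
Let $S\subset\R^n$ be closed, embed in a closed surface $M$, and contain no rectifiable Jordan curve. Then the solenoids supported in $S$ form a vector space of dimension at most $\kappa(M)$. If $n=3$ and $S$ is slender, the same bound holds for the space of silent magnetizations.
\end{theorem}

\begin{proof}
The space is spanned by the elementary solenoids obtained by applying Theorem~\ref{main} to its elements. Let $\bT_1,\dots,\bT_N$ be linearly independent ones. The proof of that theorem gives invariant probability measures $\eta_i$, where $\eta_i$ is carried by the invariant Borel set $\Lambda_i$ of injective unit speed paths in $S$ that generate $\bT_i$. Put $\eta=\sum_i\eta_i$.

Suppose that the set $H$ in \eqref{H} has positive $\eta\otimes\eta$-measure. Recurrence for $\theta_3\times\mathrm{id}$ gives injective unit speed paths $\alpha,\beta$ in $S$, and times with $s'-s\ge2$, such that $\alpha(s)$ and $\alpha(s')$ lie on $\beta([0,1])$. The arc $\alpha([s,s'])$ is too long to be contained in $\beta([0,1])$. A component of $\alpha([s,s'])\setminus\beta([0,1])$, together with a subarc of $\beta$, then forms a rectifiable Jordan curve in $S$. This is impossible. So $H$ is null, and $\eta\otimes\eta$-a.e.\ pair has disjoint images.

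Apply Lemma~\ref{triod}, with $\Lambda\subset\bigcup_i\Lambda_i$. The time reversal of a path in $\Lambda_i$ generates $-\bT_i$, which is none of the $\bT_j$. Hence $e$ is injective on $\Lambda$. The sets $\Lambda_i$ are disjoint, so the flow \eqref{defflow} has the $N$ mutually singular invariant probability measures $e_\#\eta_i$. Theorem~\ref{katok} gives $N\le\kappa(M)$.
\end{proof}

\appendix
\section{}\label{app}

For completeness we prove Lemma~\ref{smirnov}, by the standard smoothing argument that goes back to \cite{Smi}.

\begin{proof}[Proof of Lemma~\ref{smirnov}]
Assume $\bnu\ne0$, and let $G_\varepsilon$ be a Gaussian approximate identity. The density $p_\varepsilon=|\bnu|*G_\varepsilon$ is smooth and positive. The smooth field $\mathbf v_\varepsilon=(\bnu*G_\varepsilon)/p_\varepsilon$ satisfies $|\mathbf v_\varepsilon|\le1$ and $\nabla\cdot(p_\varepsilon\mathbf v_\varepsilon)=0$. So its flow is complete and preserves $p_\varepsilon\,dx$. Let $\eta_\varepsilon$ be the image of $p_\varepsilon\,dx$ under the map sending a point to its trajectory. It is an invariant measure on $\Omega$, and $e_\#\eta_\varepsilon\to|\bnu|$ narrowly. Since $e$ is proper by the Arzel\`a--Ascoli theorem, a sequence of the $\eta_\varepsilon$ with $\varepsilon\to0$ converges narrowly to an invariant measure $\eta$ with $e_\#\eta=|\bnu|$.

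For $\bg\in C_c(\R^n,\R^n)$, the function $I_\bg(\gamma)=\int_0^1\bg(\gamma)\cdot\gamma'\,dt$ is bounded on $\Omega$. It is continuous, because convergence in $\Omega$ implies weak-$*$ convergence of the derivatives. By invariance, $\int I_\bg\,d\eta_\varepsilon=\int\bg\cdot(\bnu*G_\varepsilon)\,dx$, and in the limit
\[
\int I_\bg\,d\eta=\int\bg\cdot d\bnu .
\]
For bounded Borel $\bg$, both sides are at most $\int|\bg|\,d|\bnu|$ in absolute value. So the identity extends to $\bg=\bu$, and gives $\int I_\bu\,d\eta=\|\bnu\|_{TV}=\eta(\Omega)$. Since $|\gamma'|\le1$, this forces $\gamma'=\bu(\gamma)$ a.e.\ on $[0,1]$ for $\eta$-a.e.\ $\gamma$, and by invariance a.e.\ on $\R$. Finally, $\eta$-a.e.\ path lies in the closed set $\supp\bnu$ at rational times, hence at all times.
\end{proof}

\end{document}
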